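# Double-Ended Palindromic Trees at the Cost of a Dictionary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang and Zhu maintain the palindromic tree (eertree) of a string under insertions and deletions at both ends. They use $O(\log\sigma)$ time and $O(\log\sigma)$ words per operation, where $\sigma$ is the alphabet size. We show that each update needs only $O(1)$ dictionary operations and $O(1)$ further steps in the worst case. Apart from the text, our structure occupies $O(d+1)$ words, where $d$ is the current number of distinct palindromes. The update time is $O(1)$ with high probability using hashing, and $O((\log\log\sigma)^2/\log\log\log\sigma)$ deterministically. Conversely, the problem is at least as hard as maintaining a set under insertions and membership queries. The main tool is a schedule that assigns at most 14 table entries to each palindrome and completes every table before a query can reach it.

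## 1. Introduction

Let $s$ be a string of length $n$ over an alphabet of size $\sigma$, with $d\le n$ distinct nonempty palindromic substrings. The *eertree* of $s$ [13] has a node for each of these palindromes, and two roots. It has an edge labelled $c$ from $u$ to $cuc$, and a suffix link from each palindrome to its longest proper palindromic suffix.

A *double-ended eertree* [15] maintains this graph under four updates: push a letter at either end of $s$, or pop a letter from either end. Its *queries* report $d$, the longest palindromic prefix and suffix of $s$, and whether each of these occurs only once.

### Previous results

The main theorem of Wang, Yang and Zhu [15] gives worst-case $O(\log\sigma)$ time and space per operation. If memory is reclaimed, the total is $O(n\log\sigma)$ words.

Storing the edges in a faster dictionary does not give constant time. A push must also find a *direct link*: the longest palindromic suffix of a given palindrome that is preceded by a given letter. The usual amortized search fails when pops are allowed. Three worst-case methods are known. Write $\lambda=\log\min(\sigma,\log n)$.

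| Method for direct links | Time | Words per node |
|---|---|---|
| Quick links (Rubinchik and Shur [13]) | $O(\log n)$ | $O(1)$ |
| Persistent search trees ([13], used in [14, 15]) | $O(\lambda)$ | $O(\lambda)$ |
| Coloured ancestors, for integer alphabets with $\sigma=O(n)$ (Shibata et al. [14], 2026) | $O\big((\log\log n)^2/\log\log\log n\big)$ | $O(1)$ |
| **This paper** (word RAM, deterministic; Remark 6) | $O(1)$ | $O(1)$ |

Rubinchik and Shur asked whether $O(\log\sigma)$ time and $O(1)$ space per appended letter can be achieved together [13, Question 1 of the arXiv version].

There is a second source of space overhead. The structure of [15] keeps $\Theta(n)$ pointers even when $d$ is much smaller than $n$, as does the sliding-window eertree of Mieno et al. [10].

### New results

A *dictionary* maps letters to pointers, supports lookup, insertion and deletion, and uses $O(k+1)$ words when it holds $k$ keys.

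**Theorem 1.** There is a deterministic implementation of the double-ended eertree, using dictionaries as a black box, with the following worst-case guarantees.

1. An update performs $O(1)$ dictionary operations and $O(1)$ other steps.
2. A query takes $O(1)$ time. Following an edge or a direct link takes $O(1)$ steps and at most one lookup.
3. Apart from the text $s$, the structure occupies $O(d+1)$ words at all times.

Outside the dictionaries, letters are only copied and tested for equality.

**Corollary 2.** With $O(d+1)$ words besides the text, each of the following update times is achievable, without amortization.

- **(a)** $O(\log\sigma)$, deterministically, using only comparisons of letters.
- **(b)** $O\big(\min\{1+\log\sigma/\log w,\ (\log\log\sigma)^2/\log\log\log\sigma\}\big)$, deterministically, for the alphabet $\{0,\dots,\sigma-1\}$ on a word RAM with $w$-bit words. This is $O(1)$ when $\sigma\le w^{O(1)}$.
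- **(c)** $O(1)$ with probability $1-O((d+1)^{-\kappa})$, for any fixed $\kappa$ and any alphabet of word-sized integers. The answers are always correct.

Part (a) answers the question of Rubinchik and Shur, even with all four updates. For that question alone, the constant-space persistent search trees of Driscoll et al. [4] should offer another route, but they still take $O(\lambda)$ time per direct link. Parts (b) and (c) improve both the time and the space of [15].

The space bound is also new for constant alphabets. For a random string over a fixed alphabet, $d$ has expectation $\Theta(\sqrt n)$ [12], so the expected space besides the text falls from $\Theta(n)$ to $O(\sqrt n)$ words.

Section 7 shows that the dictionary cost is inherent. It also applies the method to dynamic tries, improving results of [14].

### Method and credit

We store direct links in ordinary tables. A table can have logarithmically many entries, so we cannot fill it when its node is created. Instead, each palindrome inherits a stack of unfinished work from its parent, adds two jobs, and performs 14 units of work. Lemma 4, the main new ingredient, shows that the table of $u$ is complete whenever $u$ occurs well inside some stored palindrome. The schedule depends only on the palindromes and not on the update history, so deletions do not disturb it.

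Direct links, quick links and the extension step of Section 4 come from [13]. The description of direct links by colours appears in [14]. Surfaces and the occurrence counter come from [15]; we include short proofs of the facts we need about them. Charging work to maximal palindromes goes back to Manacher [9], and postponing work until it can matter is in the spirit of Galil [7].

### Model

A word holds a letter, a pointer or an operation count. An uninitialized block of memory can be allocated or freed in constant time, and space is the total size of the allocated blocks. In (c), the operation sequence is independent of the random choices.

We use standard deques with random access, linear space and worst-case constant time per operation. These are circular buffers that are resized by migrating a constant number of cells per operation. The text is kept in such a deque. For integer letters it can be packed into $O(1+n\log\sigma/w)$ words.

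## 2. Chains, colours and direct links

The empty string $\varepsilon$ is a palindrome. We add a formal element $\bot$ of length $-1$, with $c\bot c=c$. The two roots of the eertree are $\varepsilon$ and $\bot$.

A palindromic suffix $y$ of a palindrome $x$ is also a prefix of $x$. If $y\ne x$, then $|x|-|y|$ is a period of $x$.

For a nonempty palindrome $x$, define the following.

- $\mathrm{par}(x)$ is given by $x=c\,\mathrm{par}(x)\,c$. The *central factors* of $x$ are the nonempty palindromes among $x,\mathrm{par}(x),\mathrm{par}^2(x),\dots$
- $\mathrm{link}(x)$ is the longest proper palindromic suffix of $x$, possibly $\varepsilon$.
- The *colour* $\mathrm{col}(x)=x\big[|x|-|\mathrm{link}(x)|\big]$ is the letter preceding that suffix.
- The *chain* of $x$ is the sequence $x,\mathrm{link}(x),\mathrm{link}^2(x),\dots$, stopping before $\varepsilon$. It lists the nonempty palindromic suffixes of $x$.

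Split the chain into maximal *runs* of equal colour, and let $r(x)$ be the number of runs. Let $\mathrm{skip}(x)$ be the first element of the second run, or $\varepsilon$ if there is only one run. This is a variant of the quick link. The runs begin at
$$x,\ \mathrm{skip}(x),\ \dots,\ \mathrm{skip}^{r(x)-1}(x).$$
With $r(\varepsilon)=0$, we have $r(\mathrm{link}(x))\le r(x)$.

The *direct link* $\mathrm{dl}(x,c)$ is the longest proper palindromic suffix of $x$, possibly empty, that is preceded in $x$ by $c$. It is $\bot$ if there is none; in particular $\mathrm{dl}(\varepsilon,c)=\bot$.

The proper palindromic suffixes of $x$ are the strings $\mathrm{link}(y)$ for $y$ in the chain of $x$, and $\mathrm{link}(y)$ is preceded by $\mathrm{col}(y)$. Hence, if the colour $c$ occurs in the chain,
$$\mathrm{dl}(x,c)=\mathrm{link}(y),\quad\text{where $y$ begins the first run of colour $c$.}\tag{1}$$

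**Lemma 3.** If $x$ and $\mathrm{skip}(x)$ are nonempty, then $|x|>|\mathrm{skip}(x)|+|\mathrm{skip}^2(x)|$.

*Proof.* Let $y=\mathrm{skip}(x)$, $p=|x|-|\mathrm{link}(x)|$ and $q=|x|-|\mathrm{link}(y)|$. Both $p$ and $q$ are periods of $x$, and
$$x[p]=\mathrm{col}(x)\ne\mathrm{col}(y)=x[q].$$
If $p+q\le|x|$, then $\gcd(p,q)$ is a period by the Fine–Wilf theorem [6], which forces $x[p]=x[q]$. So $p+q>|x|$. This gives $|x|>|\mathrm{link}(x)|+|\mathrm{link}(y)|\ge|y|+|\mathrm{skip}(y)|$. ∎

## 3. The schedule

A *task* is a pair $(u,y)$ in which $y$ begins a run in the chain of $u$. It stands for writing the entry for the letter $\mathrm{col}(y)$ in the table of $u$. The *job* of $u$ is the list
$$J(u)=\big((u,u),\ (u,\mathrm{skip}(u)),\ \dots,\ (u,\mathrm{skip}^{r(u)-1}(u))\big).$$
The job $J(\varepsilon)$ is empty.

We define a list $A(x)$ of postponed tasks for every palindrome $x$. Let $A(\varepsilon)$ and $A(\bot)$ be empty. For nonempty $x$, form the concatenation
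$$B(x)=J(x)\cdot J(\mathrm{link}(x))\cdot A(\mathrm{par}(x)).$$
Let $E(x)$ consist of the first 14 tasks of $B(x)$, or all of them if there are fewer. Let $A(x)$ be the rest.

These lists may contain repeated tasks. They depend only on the string $x$. By induction, they mention only palindromic substrings of $x$.

**Lemma 4.** Suppose that a nonempty palindrome $u$ has an occurrence in a palindrome $v$ with at least $|u|$ letters of $v$ on each side. Then every task of $J(u)$ belongs to $E(x)$ for some central factor $x$ of $v$.

*Proof.* Put $k=|u|$, $m=|v|$ and $M=m+1$. The *axis* of an interval $[e,j]$ is $e+j$. We allow empty intervals, with $e=j+1$. The central factors of $v$ are
$$x_j=v[M-j\,..\,j]\qquad(M/2\le j\le m),$$
and $\mathrm{par}(x_{j+1})=x_j$. The proper palindromic suffixes of $x_j$ are exactly the palindromes $v[e..j]$ with axis greater than $M$.

*Step 1: choose the most central occurrence.* Reflection in $v$ maps an occurrence of $u$ with axis $\beta$ to one with axis $2M-\beta$. Among the occurrences with axis at least $M$, let $[a,b]$ have the least axis, and put $\alpha=a+b$. Then no occurrence of $u$ has its axis strictly between $2M-\alpha$ and $\alpha$.

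The occurrence in the hypothesis, or its reflection, has axis at least $M$ and ends at or before $m-k$. Therefore $M/2\le b\le m-k$.

We claim that
$$\text{if $v[e..j]$ is a palindrome with $j\ge b$ and $e+j>M$, then $e+j\ge\alpha$.}\tag{2}$$
Suppose instead that $M<e+j<\alpha$. Then $e<a$, so $[e,j]$ contains $[a,b]$. Reflecting $[a,b]$ inside $[e,j]$ gives an occurrence of $u$ with axis $2(e+j)-\alpha$. This lies strictly between $2M-\alpha$ and $\alpha$, a contradiction.

If $\alpha=M$, then $u=x_b$. If $\alpha>M$, then $u$ is a proper palindromic suffix of $x_b$, and by (2) it is the longest one, so $u=\mathrm{link}(x_b)$. In both cases $J(u)$ is one of the two jobs added at $x_b$.

*Step 2: bound the work added in $k$ consecutive steps.* Put $h=b+k-1$, so that $h<m$. For $b\le j\le h$, let $D_j$ be the set of axes of those proper palindromic suffixes $v[e..j]$ of $x_j$, including the empty one, for which $v[e-1]\ne v[j+1]$.

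The colours along the chain of $x_j$ are the letters preceding its proper palindromic suffixes. Of any two consecutive runs, at least one has a colour different from $v[j+1]$, and each such run contributes its own element to $D_j$. Hence
$$r(x_j)\le 2|D_j|+1.$$

If $\beta\in D_j$, then no palindrome with axis $\beta$ extends beyond position $j$. So the sets $D_j$ are pairwise disjoint. By (2), they lie in
$$[\alpha,\ 2h+1]=[2b-k+1,\ 2b+2k-1],$$
which contains $3k-1$ integers. The number of tasks added at $x_b,\dots,x_h$ is therefore
$$\sum_{j=b}^{h}\big(r(x_j)+r(\mathrm{link}(x_j))\big)\le\sum_{j=b}^{h}\big(4|D_j|+2\big)\le4(3k-1)+2k<14k.\tag{3}$$

*Step 3: use the stack order.* Call the list items added at $x_b,\dots,x_h$ *fresh*. Items are added and removed only at the front. So for $b\le j\le h$, the fresh items form a prefix of $B(x_j)$.

If $A(x_j)$ contains a fresh item, then $E(x_j)$ consists of 14 fresh items. By (3), this cannot hold for all $k$ values of $j$. Thus some $A(x_j)$ with $b\le j\le h$ contains no fresh item. Every task in the copy of $J(u)$ added at $x_b$ then lies in one of $E(x_b),\dots,E(x_j)$. ∎

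## 4. A store of palindromes

Call a finite set $\mathcal P$ of nonempty palindromes *closed* if it contains every nonempty palindromic substring of each of its members. We represent each member of $\mathcal P\cup\{\varepsilon,\bot\}$ by a node, and identify it with that node.

**Theorem 5.** A closed set $\mathcal P$ can be maintained in $O(|\mathcal P|+1)$ words so that each of the following takes $O(1)$ dictionary operations and $O(1)$ other steps in the worst case.

- **Child$(u,c)$:** return $cuc$, or report that it is not in $\mathcal P$.
- **Direct$(v,c)$:** return $\mathrm{dl}(v,c)$.
- **Insert$(u,c)$:** add $x=cuc\notin\mathcal P$, provided that $\mathcal P\cup\{x\}$ is closed and the letters of $x$ are accessible in constant time.
- **Delete$(x)$:** remove $x$, provided that $\mathcal P\setminus\{x\}$ is closed.

The first two operations use at most one lookup each. The dictionaries hold between $|\mathcal P|$ and $15|\mathcal P|$ keys in total.

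*Proof.* Every node has a dictionary of its children, which implements Child. A node $x\in\mathcal P$ also stores:

- its length and first letter;
- $\mathrm{par}(x)$, $\mathrm{link}(x)$, $\mathrm{col}(x)$ and $\mathrm{skip}(x)$;
- the list $E(x)$ and a pointer to $A(x)$;
- a second dictionary $T_x$, its *table*.

*The lists.* We represent $A(x)$ by a linked list of immutable cells. A cell $(u,y)$ stands for the part of $J(u)$ from the task $(u,y)$ onward. To prepend a nonempty job $J(u)$, prepend a cell $(u,u)$. To remove the first task $(u,y)$, create a cell $(u,\mathrm{skip}(y))$ with the same tail, or just take the tail if $\mathrm{skip}(y)=\varepsilon$.

Thus $E(x)$ and $A(x)$ are computed from $A(\mathrm{par}(x))$ in constant time. This creates at most 16 cells, which are owned by $x$, and changes no existing cell.

*The invariant.* Let $\mu(u,c)$ be the number of tasks $(u,y)$ with $\mathrm{col}(y)=c$ in the lists $E(x)$, $x\in\mathcal P$, counted with multiplicity. We maintain:

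> **(I)** The table $T_u$ has the key $c$ if and only if $\mu(u,c)>0$. In that case its entry holds the counter $\mu(u,c)$ and the node $\mathrm{dl}(u,c)$.

By (I), the tables hold at most $14|\mathcal P|$ keys. The child dictionaries hold exactly $|\mathcal P|$ keys. This gives the space bound.

*Direct.* Put $v_0=v$ and $v_{i+1}=\mathrm{skip}(v_i)$. For $i=0,1,2$ in turn, return $\bot$ if $v_i=\varepsilon$, and return $\mathrm{link}(v_i)$ if $\mathrm{col}(v_i)=c$. Next, return $\bot$ if $v_3=\varepsilon$. These answers are correct by (1).

In the remaining case, (1) gives $\mathrm{dl}(v,c)=\mathrm{dl}(v_3,c)$. Look up $c$ in $T_{v_3}$ and return the stored node, or $\bot$ if the key is absent.

We must show that $T_{v_3}$ contains every colour in the chain of $v_3$. The palindrome $v_1$ is a prefix of $v$, and $v_3$ is a suffix of this prefix. By Lemma 3, the numbers of letters to the left and right of this occurrence of $v_3$ satisfy
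$$|v_1|-|v_3|>|v_2|>|v_3|\qquad\text{and}\qquad|v_0|-|v_1|>|v_2|>|v_3|.$$
By Lemma 4, every task of $J(v_3)$ lies in $E(x)$ for a central factor $x$ of $v$. These factors belong to $\mathcal P$ because $\mathcal P$ is closed. The claim follows from (I).

*Insert.* If $u=\bot$, then $\mathrm{link}(x)=\varepsilon$. Otherwise, the proper palindromic suffixes of $x=cuc$ of length at least 2 are the strings $cu'c$, where $u'$ is a proper palindromic suffix of $u$ preceded by $c$. Hence
$$\mathrm{link}(x)=c\,\mathrm{dl}(u,c)\,c.$$
This palindrome is already in $\mathcal P$. We find it by Direct and Child before changing anything.

Read $\mathrm{col}(x)$ from $x$, and put $z=\mathrm{link}(x)$. If $z=\varepsilon$ or $\mathrm{col}(z)\ne\mathrm{col}(x)$, then $\mathrm{skip}(x)=z$. Otherwise $\mathrm{skip}(x)=\mathrm{skip}(z)$. Create the node with empty dictionaries, add it as a child of $u$, and compute $E(x)$ and $A(x)$.

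Now process the tasks $(p,y)$ of $E(x)$ in order. If $T_p$ has the key $\mathrm{col}(y)$, increment its counter. Otherwise insert this key with counter 1 and node $\mathrm{link}(y)$.

In the second case we must check that the stored node is correct. Consider the tasks that precede $(p,y)$ in the same copy of $J(p)$. Each lies earlier in $E(x)$, or in $E(x')$ for a proper central factor $x'$ of $x$. Every such $x'$ is in $\mathcal P$, so all these tasks are currently counted in $T_p$. Since the key is absent, none of them has colour $\mathrm{col}(y)$. So $y$ begins the first run of its colour in the chain of $p$, and $\mathrm{link}(y)=\mathrm{dl}(p,\mathrm{col}(y))$ by (1). Invariant (I) is preserved.

*Delete.* For each task of $E(x)$, decrement the corresponding counter, and delete the key if the counter reaches zero. Remove $x$ from the child dictionary of its parent. This restores (I).

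No remaining palindrome contains $x$. Hence $x$ has no children, $T_x$ is now empty, and no remaining node or task mentions $x$. The cells owned by $x$ can be used only by palindromes having $x$ as a central factor. We can therefore free $x$, its dictionaries and its cells in constant time. ∎

**Remark 6.** Lemma 3 gives $r(u)=O(\log(|u|+1))=O(w)$, so each table has $O(w)$ keys. The linear-space structure of Pătraşcu and Thorup [11] handles $w^{O(1)}$ keys in deterministic constant time. On the word RAM, Direct and all table updates therefore take deterministic $O(1)$ time for every alphabet of word-sized integers. Only the child dictionaries depend on $\sigma$.

### The extension step

Let $W$ be a string whose palindromes are all stored. Let $v$ be its longest palindromic suffix, with $v=\varepsilon$ if $W$ is empty. Given a letter $c$, put $u=v$ if this suffix is preceded in $W$ by $c$, and $u=\mathrm{dl}(v,c)$ otherwise. Then $t=cuc$ is the longest palindromic suffix of $Wc$.

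Every shorter palindromic suffix of $Wc$ is a proper prefix of $t$, so it occurs in $W$. This gives the well-known fact [5]:
$$\text{every palindrome in $Wc$ other than $t$ occurs in $W$.}\tag{4}$$
So we can obtain the node $t$ by Child, followed by Insert if it is absent. Given $v$ and random access to $W$, this costs $O(1)$ dictionary operations and $O(1)$ other steps.

The step for $cW$ is symmetric. It uses the same store, because a palindrome equals its reversal.

## 5. Windows

Following [15], call a nonempty interval $[i,j]$ of a string $W$ a *surface* if $W[i..j]$ is both the longest palindrome starting at $i$ and the longest palindrome ending at $j$. At most one surface starts at each position, and at most one ends there. The longest palindromic prefix and suffix of a nonempty string are surfaces.

**Lemma 7.** If $[h,j]$ and $[h,k]$ are palindromic and $h\le i\le j<k$, then $[i,k']$ is palindromic for some $k'$ with $j<k'\le k$.

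Symmetrically, if $[i,k]$ and $[a,k]$ are palindromic and $i<a\le b\le k$, then $[a',b]$ is palindromic for some $a'$ with $i\le a'<a$.

*Proof.* The palindrome $W[h..k]$ has period $p=k-j$. Hence $W[y]=W[y']$ whenever $y,y'\in[h,k]$ and $y+y'\equiv h+k\pmod p$. Choose $k'$ among the $p$ integers $j+1,\dots,k$ so that $i+k'\equiv h+k\pmod p$. The second statement follows by reversal. ∎

**Lemma 8** (after [15]). Let $z$ be the last position of $Wc$, and let its longest palindromic suffix $t$ occupy $[i,z]$. If $|t|=1$, the surfaces of $Wc$ are $[z,z]$ and those of $W$. Otherwise, put $j=i+|\mathrm{link}(t)|-1$. Then:

- **(a)** The surfaces of $Wc$ are $[i,z]$ and the surfaces of $W$ other than $[i,j]$.
- **(b)** The interval $[i,j]$ is a surface of $W$ if and only if no surface of $Wc$ ends at $j$.

*Proof.* The only surface of $Wc$ ending at $z$ is $[i,z]$. Every other surface of $Wc$ is also a surface of $W$.

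A surface $[a,b]$ of $W$ stops being a surface exactly when $[a,z]$ is palindromic. This requires $a\ge i$. If $a>i$, Lemma 7 gives a palindromic interval $[a',b]$ with $a'<a$, which is impossible for a surface of $W$. So $a=i$.

If $|t|=1$, then $i=z$ and no surface is lost. Otherwise $[i,j]$ is the longest palindromic interval of $W$ starting at $i$, so it is the only surface that can be lost, and it is not a surface of $Wc$. This proves the first assertion and (a).

For (b), suppose first that $[i,j]$ is a surface of $W$. It is the only one ending at $j$, so by (a) no surface of $Wc$ ends at $j$.

Conversely, suppose that $[i,j]$ is not a surface of $W$. Then the longest palindromic interval ending at $j$ is $[h,j]$ with $h<i$. We show that it is a surface of $Wc$. If not, $[h,k]$ is palindromic for some $j<k\le z$. The maximality of $t$ gives $k<z$. By Lemma 7, $[i,k']$ is palindromic for some $j<k'<z$. This is a proper palindromic prefix of $t$ longer than $\mathrm{link}(t)$, a contradiction. ∎

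A *window* is a string $W$ whose palindromes are all in the store, kept in a deque with random access. Position $i$ holds its letter and two pointers. The pointer $F[i]$ is the node of the surface starting at $i$, and $G[i]$ is the node of the surface ending at $i$. Each is nil if there is no such surface.

A window takes $O(|W|+1)$ words. Its first $F$ and last $G$ give its longest palindromic prefix and suffix. In the notation of Lemma 8, it is updated at the back as follows.

- **Push.** Find $t$ by the extension step, and add position $z$ with nil pointers. If $|t|>1$ and $F[i]\ne\mathrm{nil}$, set $G[j]=\mathrm{nil}$. Then set $F[i]=G[z]=t$.
- **Pop.** Read $t=G[z]$ and set $F[i]=\mathrm{nil}$. If $|t|>1$ and $G[j]=\mathrm{nil}$, set $F[i]=G[j]=\mathrm{link}(t)$. Remove position $z$.

Lemma 8 proves both rules correct. The front operations are symmetric. Each operation uses $O(1)$ dictionary operations and $O(1)$ other steps. A window pop does not change the store.

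## 6. Proof of the main results

### Detecting unique palindromes

Let $\mathrm{occ}(x)$ be the number of occurrences in $s$ of a nonempty palindrome $x$. Let $\mathrm{kids}(x)$ be the number of distinct palindromes $y$ in $s$ with $\mathrm{link}(y)=x$. The counter of [15] can be written as
$$\gamma(x)=\mathrm{occ}(x)-\sum_{y:\ \mathrm{link}(y)=x}\mathrm{occ}(y).$$
It is zero if $x$ does not occur in $s$.

**Lemma 9** (after [15]).

- **(a)** A push increases $\gamma(t)$ by one, where $t$ is the longest palindrome at the updated end after the push. No other value of $\gamma$ changes. A pop has the inverse effect.
- **(b)** A nonempty palindrome $x$ occurs exactly once if and only if $\mathrm{kids}(x)=0$ and $\gamma(x)=1$.

*Proof.* A push at either end adds one occurrence of each member of the chain of $t$, and no other palindromic occurrence. Each member except $t$ is the link of exactly one member, so the two changes to its $\gamma$ cancel. Neither $t$ nor any nonempty palindrome outside the chain is the link of a member. This proves (a).

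If $\mathrm{kids}(x)>0$, then $x$ occurs as both a prefix and a suffix of a longer palindrome, so it occurs at least twice. If $\mathrm{kids}(x)=0$, then $\gamma(x)=\mathrm{occ}(x)$. This proves (b). ∎

### Proof of Theorem 1

A palindrome of length $m$ has $\lceil m/2\rceil$ distinct central factors. Every palindrome in $s$ therefore has length at most $2d$. This lets us keep surfaces only near the two ends. Put
$$L=\min(n,\ 2d+1).$$
Besides the text, we maintain:

- the store of Theorem 5 for the set of nonempty palindromes of $s$, which contains the eertree of $s$ explicitly;
- the number $d$, and the values $\gamma$ and $\mathrm{kids}$ at each node;
- a window $P$ holding the prefix of $s$ of length $L$;
- a separate window $Q$ holding the suffix of $s$ of length $L$.

Both windows use the same store. Their surfaces are defined relative to $P$ and $Q$ themselves, not to $s$. Everything listed takes $O(d+1)$ words.

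The longest palindromic prefix of $s$ has length at most $L$, so it equals that of $P$. Likewise, the longest palindromic suffix of $s$ equals that of $Q$. Together with Lemma 9(b), this answers all queries in constant time.

We describe updates at the back. Updates at the front are symmetric.

**Push $c$.** The longest palindromic suffix $t$ of $sc$ has length at most $\min(n+1,2d+2)=L+1$. So it is also the longest palindromic suffix of $Qc$.

1. Append $c$ to the text and push it on $Q$. This finds $t$ and inserts it if it is new.
2. If $t$ is new, set its two counters to zero, and increment $d$ and $\mathrm{kids}(\mathrm{link}(t))$.
3. Increment $\gamma(t)$.

By (4), the store now holds exactly the palindromes of $sc$. By Lemma 9(a), the counters are correct.

**Pop.**

1. Read the longest palindromic suffix $t$ from $Q$, and test whether it is unique by Lemma 9(b).
2. Pop the last letter of $Q$. If $P$ is the whole string, pop its last letter too. Remove the last letter of the text.
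3. Decrement $\gamma(t)$. If $t$ was unique, decrement $d$ and $\mathrm{kids}(\mathrm{link}(t))$, and call Delete$(t)$.

By (4), only $t$ can disappear, and it does so exactly when it was unique. The remaining set is the set of palindromes of the new string, so it is closed, as Delete requires. Both windows are now substrings of the new string, so neither points to a deleted node.

**Restoring the window lengths.** After either update, $P$ is a prefix and $Q$ is a suffix of the new string. Their lengths have changed by at most one, and $L$ has changed by at most two. So at most three window operations at the back of $P$, and at most three at the front of $Q$, restore the length $L$. Each added letter is read from the text. The windows remain substrings of $s$, so these operations create no nodes.

Every update thus consists of $O(1)$ window, store and text operations. ∎

### Proof of Corollary 2

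Each dictionary has at most $\sigma$ keys.

For (a), use balanced binary search trees. Each Insert then allocates $O(1)$ words in the worst case.

For (b), use the better of two deterministic linear-space structures for $k$ integer keys. That of Pătraşcu and Thorup [11] takes $O(1+\log k/\log w)$ time per operation. That of Andersson and Thorup [2] takes worst-case time $O(\log\log k\cdot\log\log U/\log\log\log U)$ for keys below $U$. Here $k\le U=\sigma$. Both use the standard word-RAM instructions, including multiplication.

For (c), give each dictionary a serial number, and keep all entries in one hash table keyed by the pair (serial number, letter). Use the dictionary of Dietzfelbinger and Meyer auf der Heide [3]. It uses linear space and always answers correctly. An operation takes constant time except with probability $O(k^{-\kappa})$, where $k$ is the current number of keys. By Theorem 5, $d\le k\le15d$. ∎

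**Remark 10 (constant-time pops).** In [15], pops take $O(1)$ time if memory is never reclaimed. We can match this with any of the dictionaries above in $O(n_{\max}+1)$ words, where $n_{\max}$ is the greatest length reached so far.

Use a single window $W=s$, so that a pop needs the dictionaries only to delete keys. Let each node keep pointers to the $O(1)$ entries it created or incremented. Instead of deleting an entry, mark it dead and put it on a doubly linked list. Lookups treat dead entries as absent. An insertion reuses the entry of its key if that entry is dead. Otherwise it first really deletes one listed entry, if there is any. The dictionaries of a deleted node are freed when their last entry is gone. The number of entries grows only when none is dead, so it never exceeds $15n_{\max}$.

## 7. Optimality, and an application to tries

The children of $\bot$ form a dictionary of letters, so an explicit eertree contains a dictionary. The next proposition shows that merely counting palindromes already solves a membership problem. It is a variant of the reduction of Kosolobov, Rubinchik and Shur [8].

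**Proposition 11.** Let $\sigma\ge4$ and $q=\lfloor(\sigma-2)/2\rfloor$. Any structure that reports $d$ under pushes and pops at the back can maintain a subset of a universe of size $q^2$ under insertions and membership queries. Each set operation uses $O(1)$ string operations, and a set of size $k$ uses a string of length $O(k+1)$.

In the comparison model, some string operation needs $\Omega(\log\sigma)$ comparisons.

*Proof.* Take disjoint sets $X$ and $Y$ of $q$ letters each, and two further letters $g$ and $h$. Represent $S\subseteq X\times Y$ by concatenating the blocks $abagh$ for $(a,b)\in S$. Inserting a new pair takes five pushes.

No two adjacent letters are equal, so there are no nonempty palindromes of even length. The only palindromes of length 3 are the strings $aba$ at the starts of blocks. None of them extends to length 5, since $g\ne h$. All this remains true after appending a prefix of a block.

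To test $(a,b)$, push $a$, $b$ and $a$. The third push increases $d$ exactly when $(a,b)\notin S$. Then pop three times.

For the last claim, fix $b$, and let $S$ contain $(a,b)$ for every second letter $a$ of $X$ in sorted order. The query letters $a$ that give the same comparison outcomes form an interval of $X$. Neighbouring letters need different answers. So the decision tree of a membership test has at least $q$ leaves, and depth $\Omega(\log q)$. ∎

Thus the time in Corollary 2(a) is optimal for comparisons, and the time in (c) is trivially optimal. We do not prove that (b) is optimal. However, deterministic constant time with linear space for all alphabets would give the same bounds for integer sets under insertion and membership, which to our knowledge is open. By Theorem 1, any faster linear-space dictionary improves (b) at once.

With the text packed, the total space is $O(1+d+n\log\sigma/w)$ words. This is optimal among structures that keep a record for every node: there are $d$ such records, and the text can be recovered by queries and pops.

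Finally, Theorem 5 does not require the palindromes to come from one string. Consider a trie with $N$ edges, height $h$ and $D$ distinct palindromes on its downward paths. Shibata et al. [14] build its eertree online in $O(N\log\min(\sigma,\log h))$ time, plus the cost of the edge dictionaries, with $O(N+D\log\min(\sigma,\log h))$ words. Their linear-space variants use quick links or coloured predecessor searches. We remove both overheads.

**Corollary 12.** The eertree of a trie can be maintained under leaf insertions and deletions with $O(1)$ dictionary operations and $O(1)$ other word-RAM steps per update, in the worst case. It uses $O(N)$ words after $N$ insertions.

*Proof.* The nonempty palindromes on downward paths form a closed set, which we keep in the store. Each trie vertex points to the longest palindromic suffix of the string on its root path. Each node counts the vertices that point to it.

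Apply (4) at the first occurrence of a palindrome on a root path. It shows that a nonempty palindrome occurs in the trie exactly when some vertex points to it. A leaf insertion is therefore one extension step and an increment. A leaf deletion is a decrement, followed by Delete if the count reaches zero.

Random access to a root path is a level-ancestor query. Alstrup and Holm [1] support these queries and leaf insertions in worst-case constant time and linear space. Deleted leaves are simply left in their structure. ∎
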